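\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,a4wide}
\usepackage[colorlinks]{hyperref}

\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\var{\mathrm{var}}
\def\cov{\mathrm{cov}}
\def\cum{\mathrm{cum}}
\def\rmd{\mathrm d}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\def\ou{\mathcal O}
\def\pol{\mathcal P}
\def\bxi{\boldsymbol\xi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The central limit problem for functions of long memory Gaussian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider triangular arrays of measurable functions of a stationary Gaussian sequence, some power of whose covariance is summable. No moment or smoothness condition is imposed on the functions. We show that the row sums split into a Gaussian polynomial and an asymptotically independent infinitely divisible part, and we give necessary and sufficient conditions for their tightness. Under long memory, the limit laws of identically distributed rows are exactly those of an infinitely divisible variable plus an independent linear combination of Hermite variables. As consequences, we obtain the Breuer--Major theorem under Lindeberg's condition, the exact domains of attraction of the Hermite and non-Gaussian stable laws, and the behaviour of the tail empirical process at all intermediate levels.
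\end{abstract}

\section{Introduction}

The central limit problem asks which laws can arise as limits of sums of many small random variables, and under what conditions. For independent summands the answer is classical: the limits are the infinitely divisible laws, and convergence is decided by the tails and two truncated moments; see \cite{gk}. In this paper we solve the problem for Gaussian subordination, the standard model of long memory.

Let $\{X_j,j\in\mathbb Z\}$ be a stationary Gaussian sequence with standard normal marginals and covariance $\gamma_j=\cov(X_0,X_j)$. Given measurable real functions $f_{n,j}$, we study
\begin{align}
 S_n=\sum_{j=1}^n f_{n,j}(X_j)\;.
\end{align}
We only require that $\sum_j|\gamma_j|^m<\infty$ for some integer $m$. This covers weak dependence, as well as long memory with Hurst index $H\in(1/2,1)$, that is,
\begin{align}
 \label{eq:lrd}
 \gamma_n=n^{2H-2}\ell(n)\;,
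\end{align}
with $\ell$ slowly varying and eventually positive.

The case $f_{n,j}=G/b_n$ with $G$ square integrable is well understood. The limit is Gaussian if the Hermite rank of $G$ is large enough \citep{bm}, and has a Hermite law otherwise \citep{dm,taqqu79}. Functional versions of the first result under finite variance were recently proved by \cite{mz} and \cite{benhariz}. \cite{bs} obtained a central limit theorem for arrays, even of nonstationary Gaussian vectors, when the functions $\sqrt n f_{n,j}$ approach a compact subset of $L^2$. In all these results, the limit is found by approximating with a fixed number of Hermite polynomials.

No such approximation is available when rare values matter, since the $L^2$ mass of $f_{n,j}$ then escapes to Hermite polynomials of unbounded degree. The known results concern particular arrays. Exceedances of extreme levels have been studied since \cite{berman}. The work closest to ours is \cite{sh}. For a long memory moving average and a fixed function $G$ with balanced regularly varying tails of index $\alpha<2$, they obtain a Hermite process, a stable L\'evy motion or an independent sum of the two, and they remark that little is known about the domains of attraction of Hermite processes. Exceedances of intermediate levels fall between the Poisson and the $L^2$ theories, and the corresponding tail empirical process is the subject of open problems presented by \cite{kulik}.

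We show that there is one theorem behind all these cases. After removal of an explicit polynomial of degree less than $m$, the sum $S_n$ obeys the classical theory with a modified variance, and it becomes independent of that polynomial (Theorem~\ref{theo:main}). A converse holds as well (Theorem~\ref{theo:converse}). Under~(\ref{eq:lrd}), it follows that the limit laws of $\sum_{j\le n}f_n(X_j)$, for completely arbitrary $f_n$, are exactly the laws of
\begin{align}
 \label{eq:laws}
 \Lambda+\sum_{1\le q<1/(2-2H)}\lambda_q\aleph_q\;,
\end{align}
where the $\lambda_q$ are real numbers, the $\aleph_q$ are the Hermite variables, and $\Lambda$ is infinitely divisible and independent of them.

The method comes from the work of \cite{ks13} on stochastic volatility; see also \cite{ks11}. Their observations are independent given a latent Gaussian process. They condition on it, and split a tail statistic into a term which behaves as in the i.i.d.\ case and a conditional mean which is controlled by its Hermite rank. Our model has no latent process, and $\{X_j\}$ may even be determined by its remote past. However, finitely many distant groups of observations can always be represented as conditionally independent given a latent Gaussian vector, and this is enough to compute all cumulants.

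Section~\ref{sec:framework} sets up the framework and the conditioning argument. The limit theorems and their applications are stated in Section~\ref{sec:limit} and proved in Section~\ref{sec:proof}. The Appendix contains auxiliary inequalities and two criteria for asymptotic independence.

The following notation is used. The variable $X$ is standard normal with distribution function $\Phi$, and $\{X_j'\}$ is an independent copy of $\{X_j\}$. Norms $\|f\|_s$ of functions refer to the standard Gaussian measure. The Hermite polynomials $h_q$ are normalized by $\|h_q\|_2=1$, and
\begin{align*}
 U_{n,q}=\sum_{j=1}^nh_q(X_j)\;,\qquad u_{n,q}=\|U_{n,q}\|_2\;.
\end{align*}
A function has Hermite rank at least $q$ if it is orthogonal to all polynomials of degree less than $q$, constants included. We write $\pol_q$ for the sum of the Wiener chaoses of $\{X_j\}$ of orders $0,\dots,q$. A sequence $Z_n$ is \emph{asymptotically independent of} $\pol_q$ if
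\begin{align*}
 \esp[\rme^{\rmi tZ_n+\rmi P_n}]-\esp[\rme^{\rmi tZ_n}]\,\esp[\rme^{\rmi P_n}]\to0
\end{align*}
for all real $t$ and every sequence $P_n\in\pol_q$ which is bounded in $L^2$. For processes, this is required of each finite linear combination of their values. Finally, $\tau(x)=(-1)\vee(x\wedge1)$, $\nu(\phi)=\int\phi\,\rmd\nu$, and $\mathrm{ID}(\sigma^2,\nu)$ is the law with characteristic function $\exp\{-\sigma^2t^2/2+\psi_\nu(t)\}$, where
\begin{align*}
 \psi_\nu(t)=\int\{\rme^{\rmi tx}-1-\rmi t\tau(x)\}\,\nu(\rmd x)\;.
\end{align*}

\section{Triangular arrays and conditional independence}
\label{sec:framework}

The following assumption is in force throughout.

\begin{hypothesis}
 \label{hypo:cov}
 There is an integer $m\ge1$ such that $\Gamma=\sum_{j\in\mathbb Z}|\gamma_j|^m<\infty$.
\end{hypothesis}

Then $\gamma_j\to0$. Since $|\gamma_j|=1$ would imply $|\gamma_{lj}|=1$ for all $l$, we can fix $\rho\in(0,1)$ such that $|\gamma_j|\le\rho$ for all $j\ne0$. We also fix $\theta=1-1/(8m)$.

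For an array $g=\{g_{n,j}\}$ of square integrable functions, put $S_n(g)=\sum_{j}g_{n,j}(X_j)$ and
\begin{align*}
 L_n(g)=\sum_{q=0}^{m-1}\sum_{j=1}^n\esp[g_{n,j}(X)h_q(X)]\,h_q(X_j)\;,\qquad R_n(g)=S_n(g)-L_n(g)\;.
\end{align*}
Thus $L_n(g)$ is the orthogonal projection of $S_n(g)$ on $\pol_{m-1}$. For an arbitrary array $f$, write $\tau f=\{\tau\circ f_{n,j}\}$ and define the three characteristics
\begin{align}
 \nu_n=\sum_{j=1}^n\pr(f_{n,j}(X)\in\cdot)\;,\qquad L_n=L_n(\tau f)\;,\qquad s_n^2=\var(R_n(\tau f))\;.
\end{align}
If the $X_j$ are independent and $m=1$, then $L_n$ and $s_n^2$ are the sums of the truncated means and variances. The array is \emph{null} if $\max_j\|\tau\circ f_{n,j}\|_2\to0$. It is \emph{centered} if $\esp[\tau(f_{n,j}(X))]=0$ for all $n,j$, which can always be achieved by subtracting constants from the $f_{n,j}$.

We now state the conditioning inequality on which the paper rests. It gives the decay due to the Hermite ranks while using only norms of order close to one, which are very small for functions carried by rare events.

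\begin{lemma}
 \label{lem:decoupling}
 Let $b\ge2$ and $\delta\in(0,1]$. Let $\bxi_1,\dots,\bxi_b$ be jointly Gaussian vectors, each of them standard, with cross covariance matrices $R_{ij}$. Assume that $a_i=\sum_{j\ne i}\|R_{ij}\|_{\rm op}\le\delta/b$ for all $i$. If $F_i$ has finite moments of all orders and Hermite rank at least $q_i\ge1$, then
 \begin{align*}
 \Big|\esp\Big[\prod_{i=1}^bF_i(\bxi_i)\Big]\Big|\le\prod_{i=1}^b(ba_i/\delta)^{q_i/2}\,\|F_i\|_{1+\delta}\;.
 \end{align*}
\end{lemma}

\begin{proof}
The matrix with diagonal blocks $a_iI$ and off-diagonal blocks $R_{ij}$ is nonnegative definite, because $\sum_{i\ne j}\|R_{ij}\|_{\rm op}|x_i||x_j|\le\sum_ia_i|x_i|^2$. Hence we may assume that
\begin{align*}
 \bxi_i=\sqrt{a_i}\,\boldsymbol\eta_i+\sqrt{1-a_i}\,\boldsymbol\zeta_i\;,
\end{align*}
where the $\boldsymbol\eta_i$ and $\boldsymbol\zeta_i$ are standard Gaussian, and the $\boldsymbol\zeta_i$ are independent of each other and of $(\boldsymbol\eta_1,\dots,\boldsymbol\eta_b)$. Given the latter vector, the $\bxi_i$ are independent. With the Ornstein--Uhlenbeck operators $\ou_a$ of Appendix~\ref{app:ineq}, we get
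\begin{align*}
 \Big|\esp\Big[\prod_iF_i(\bxi_i)\Big]\Big|=\Big|\esp\Big[\prod_i\ou_{\sqrt{a_i}}F_i(\boldsymbol\eta_i)\Big]\Big|\le\prod_i\|\ou_{\sqrt{a_i}}F_i\|_b\;.
\end{align*}
Write $\ou_{\sqrt{a_i}}=\ou_{1/\sqrt b}\,\ou_{\sqrt{ba_i/\delta}}\,\ou_{\sqrt\delta}$. By~(\ref{eq:nelson}), the last factor is a contraction from $L^{1+\delta}$ to $L^2$ and the first one is a contraction from $L^2$ to $L^b$. On functions of rank at least $q_i$, the middle factor has $L^2$ norm at most $(ba_i/\delta)^{q_i/2}$.
\end{proof}

Summing this bound over all configurations shows that functions of high rank have the same cumulants as under independence. We need this for the bivariate sequence $\mathbf X_j=(X_j,X_j')$.

\begin{proposition}
 \label{prop:cumulants}
 Let $g_1,\dots,g_n$ be functions on $\mathbb R^2$ with Hermite rank at least $Q\ge2m$. Assume that $\|g_j\|_s^s\le C_sw_j$ for all real $s\ge2$, where $\sum_jw_j\le1$, and put $\bar w=\max_jw_j$. Then, for each integer $p\ge2$,
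 \begin{align*}
 \Big|\cum_p\Big(\sum_{j=1}^ng_j(\mathbf X_j)\Big)-\sum_{j=1}^n\esp[g_j^p(\mathbf X_j)]\Big|\le C(\rme^{-cQ}+\bar w^c)\;.
 \end{align*}
 The constants $c,C>0$ depend only on $p$, $m$, $\{\gamma_j\}$ and $\{C_s\}$.
\end{proposition}

\begin{remark}
Bounds for products in terms of Hermite ranks and $L^2$ norms are due to \cite{taqqu77}, \cite{soulier} and \cite{bs}. They do not give Proposition~\ref{prop:cumulants}: if $w_j=1/n$, then $g_j^2$ may have $L^2$ norm of order $n^{-1/2}$, while its mean is of order $n^{-1}$. Hypercontractivity was applied to rare events by \cite{sh}, and enters a fourth moment bound of \cite{mz}.
\end{remark}

\subsection{Examples}

\begin{example}
 \label{xmpl:attraction}
 Let $f_{n,j}=G/b_n$, where $G$ is measurable and $b_n\to\infty$. This array is null. Deciding when $S_n$ converges after centering is the problem of domains of attraction.
\end{example}

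\begin{example}
 \label{xmpl:tail}
 Let $f_{n,j}=k^{-1/2}\mathbf 1_{A_n}$, where $\pr(X\in A_n)=k/n$, $k\to\infty$ and $k/n\to0$. Lindeberg's condition holds. But $\sqrt nf_{n,j}$ has norm one and tends weakly to zero in $L^2$, so no finite part of its Hermite expansion approximates it.
\end{example}

\section{Limit theorems}
\label{sec:limit}

\subsection{General result: a summable power of the covariance}

If $\nu$ is a L\'evy measure, $\nu_n\to\nu$ means that $\nu_n(\phi)\to\nu(\phi)$ for all bounded continuous $\phi$ which vanish near zero.

\begin{theorem}
 \label{theo:main}
 Let Assumption~\ref{hypo:cov} hold and let $f$ be a null array such that
 \begin{align}
 \label{eq:A}
 \sup_n\nu_n(\tau^2)<\infty\;.
 \end{align}
 If $\nu_n\to\nu$ and $s_n^2\to s^2$, then $\sigma^2=s^2-\nu(\tau^2)$ is nonnegative and
 \begin{align*}
 S_n-L_n\to_d\mathrm{ID}(\sigma^2,\nu)\;.
 \end{align*}
 Moreover, $S_n-L_n$ is asymptotically independent of $\pol_{m-1}$.
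\end{theorem}

Nothing is assumed about the size of $L_n$. When it diverges, the theorem describes the fluctuations of $S_n$ around it. The case $\nu=0$ gives the Breuer--Major theorem under the hypotheses of the Lindeberg--Feller theorem.

\begin{corollary}
 \label{coro:lindeberg}
 Let Assumption~\ref{hypo:cov} hold. Assume that $\sum_j\|f_{n,j}\|_2^2$ is bounded, that $\var(R_n(f))\to s^2$, and that for all $\epsilon>0$,
 \begin{align*}
 \sum_{j=1}^n\esp[f_{n,j}^2(X)\mathbf 1_{\{|f_{n,j}(X)|>\epsilon\}}]\to0\;.
 \end{align*}
 Then $R_n(f)\to_dN(0,s^2)$, and $R_n(f)$ is asymptotically independent of $\pol_{m-1}$. If the $f_{n,j}$ have Hermite rank at least $m$, this applies to $S_n=R_n(f)$.
\end{corollary}

The full converse requires a condition which prevents cancellations.

\begin{hypothesis}
 \label{hypo:nondeg}
 Either (a) the array is null and the spectral measure of $\{X_j\}$ dominates a positive multiple of Lebesgue measure, or (b) $f_{n,j}$ does not depend on $j$ and~(\ref{eq:lrd}) holds.
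\end{hypothesis}

\begin{theorem}
 \label{theo:converse}
 Let Assumption~\ref{hypo:cov} hold and let $a_n$ be real numbers.
 \begin{enumerate}[(i)]
 \item If $f$ is null and satisfies~(\ref{eq:A}), then $S_n-a_n$ is tight if and only if
 \begin{gather}
 \label{eq:B}
 \lim_{M\to\infty}\limsup_{n\to\infty}\nu_n(\{|x|>M\})=0\;,\\
 \label{eq:C}
 \sup_n\|L_n-a_n\|_2<\infty\;.
 \end{gather}
 \item If $f$ is centered and Assumption~\ref{hypo:nondeg} holds, then $S_n-a_n$ is tight if and only if (\ref{eq:A}), (\ref{eq:B}) and~(\ref{eq:C}) hold.
 \end{enumerate}
\end{theorem}

Under (\ref{eq:A})--(\ref{eq:C}), every subsequence has a further one along which $\nu_n$, $s_n^2$ and the law of $L_n-a_n$ converge. By Theorem~\ref{theo:main}, the corresponding limit of $S_n-a_n$ is the convolution of $\mathrm{ID}(\sigma^2,\nu)$ with the limit law of $L_n-a_n$. Thus, in the setting of (ii), $S_n-a_n$ converges if and only if (\ref{eq:A})--(\ref{eq:C}) hold and all these convolutions coincide.

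\begin{remark}
Assumption~\ref{hypo:nondeg} cannot be omitted. If $X_j$ is the normalized difference of a white noise and $f_{n,j}(x)=n^{-1/4}x$, then $S_n\to_P0$ but~(\ref{eq:A}) fails.
\end{remark}

\subsection{General result: long memory}

Assume~(\ref{eq:lrd}) and put $D=2-2H$. For $1\le q<1/D$, Karamata's theorem gives
\begin{align}
 \label{eq:unq}
 u_{n,q}^2\sim\frac{2n^2\gamma_n^q}{(1-qD)(2-qD)}\;,
\end{align}
while $u_{n,q}^2=O(n^{1+\epsilon})$ for every $\epsilon>0$ if $q\ge1/D$. The variables $U_{n,q}/u_{n,q}$, $1\le q<1/D$, converge jointly in law; see \cite{dm}, \cite{taqqu79} and \cite{bt}. Their limits are the Hermite variables $\aleph_q$, which are multiple integrals of order $q$ with respect to one white noise. In particular, $\aleph_1$ is Gaussian and $\aleph_2$ has a Rosenblatt law.

\begin{theorem}
 \label{theo:laws}
 Assume~(\ref{eq:lrd}). A probability distribution is the weak limit of $\sum_{j=1}^nf_n(X_j)$ for some measurable functions $f_n$ if and only if it is the law of a variable of the form~(\ref{eq:laws}).
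\end{theorem}

\begin{remark}
There is no such classification for much slower decay. Let $\gamma_n\to0$ be slowly varying. Computing variances and covariances by Karamata's theorem shows that $U_{n,q}/u_{n,q}-h_q(U_{n,1}/u_{n,1})\to0$ in $L^2$ for each $q$. Every polynomial of a normal variable is then a limit, and by a diagonal argument so is every distribution.
\end{remark}

\subsection{Examples}

\subsubsection{Example~\ref{xmpl:attraction} continued}

We consider regularly varying norming sequences, as is natural in view of \cite{lamperti}. An index larger than $1/2$ covers all the Hermite and non-Gaussian stable limits.

\begin{corollary}
 \label{coro:attraction}
 Assume~(\ref{eq:lrd}). Let $G$ be measurable and let $b_n$ be regularly varying with index $1/\alpha$, $0<\alpha<2$. Then $b_n^{-1}\sum_{j=1}^nG(X_j)-a_n$ converges in law for some constants $a_n$ if and only if the following two conditions hold.
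 \begin{enumerate}[(i)]
 \item There are $c_+,c_-\ge0$ such that $n\pr(\pm G(X)>xb_n)\to c_\pm x^{-\alpha}$ for all $x>0$.
 \item If $\alpha>1$, then $\esp[G(X)h_q(X)]\,u_{n,q}/b_n$ has a finite limit $\lambda_q$ for $1\le q<1/D$.
 \end{enumerate}
 The limit is~(\ref{eq:laws}), with $\Lambda$ $\alpha$-stable or constant. At most one $\lambda_q$ is nonzero, and none is if $\alpha\le1$.
\end{corollary}

Thus the three kinds of limits found by \cite{sh} are the only ones. We also get the exact integrability condition in the Dobrushin--Major--Taqqu theorem. If $G\in L^s$ for some $s>1$ and its first nonzero Hermite coefficient of positive order is $J_q$, $q<1/D$, then $u_{n,q}^{-1}\sum_{j\le n}G(X_j)$ converges after centering to $J_q\aleph_q$ if and only if
\begin{align*}
 n\,\pr(|G(X)|>n\gamma_n^{q/2})\to0\;.
\end{align*}
These statements concern the sums; convergence in Skorokhod's topology is not considered.

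\subsubsection{Example~\ref{xmpl:tail} continued}

Let $Y_j=G(X_j)$, where $G$ is any measurable function such that $Y_j$ has a continuous distribution function $F$. The variables $V_j=1-F(Y_j)$ and $V=1-F(G(X))$ are uniform. Define $J_q(t)=\esp[h_q(X)\mathbf 1_{\{V\le t\}}]$ and
\begin{align*}
 T_n(s)=\frac1k\sum_{j=1}^n\mathbf 1_{\{V_j\le ks/n\}}\;,\qquad D_n(s)=\frac1k\sum_{q=1}^{m-1}J_q(ks/n)\,U_{n,q}\;.
\end{align*}

\begin{corollary}
 \label{coro:tep}
 Let Assumption~\ref{hypo:cov} hold, $k\to\infty$ and $k/n\to0$. For every $b>0$, the process $W_n(s)=\sqrt k\{T_n(s)-s-D_n(s)\}$ converges weakly in $\mathcal D([0,b])$ to a standard Brownian motion, and it is asymptotically independent of $\pol_{m-1}$.
\end{corollary}

For long memory linear processes, including Gaussian ones, \cite{sos} treat thresholds which grow slowly enough for the linear term to dominate. Corollary~\ref{coro:tep} restricts neither $k$ nor the shape of $G$. It allows us to study the Hill estimator
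\begin{align*}
 \mathcal H_n=\frac1k\sum_{i=1}^k\log\frac{Y_{(n:n-i+1)}}{Y_{(n:n-k)}}\;,
\end{align*}
where $Y_{(n:1)}\le\dots\le Y_{(n:n)}$ is the ordered sample.

\begin{hypothesis}
 \label{hypo:second}
 There are $\alpha,c,t_0>0$ and a measurable function $\eta$ such that, for $t\le t_0$, $F^\leftarrow(1-t)=ct^{-1/\alpha}\exp\{\int_t^{t_0}\eta(s)s^{-1}\rmd s\}$. Moreover, $k\to\infty$, $k/n\to0$ and $\sqrt k\sup_{s\le2k/n}|\eta(s)|\to0$.
\end{hypothesis}

\begin{corollary}
 \label{coro:hill}
 Let~(\ref{eq:lrd}) and Assumption~\ref{hypo:second} hold.
 \begin{enumerate}[(i)]
 \item If $G$ is strictly increasing, then
 \begin{align*}
 \Big\{\frac1k+\frac{\gamma_n}{2H(2H-1)\log(n/k)}\Big\}^{-1/2}(\alpha\mathcal H_n-1)\to_dN(0,1)\;.
 \end{align*}
 \item Let $G$ be a strictly increasing function of $|x|$. If $H<3/4$, or if $H>3/4$ and $k\gamma_n^2\to0$, then $\sqrt k(\alpha\mathcal H_n-1)\to_dN(0,1)$. If $H>3/4$ and $k\gamma_n^2\to\infty$, then
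 \begin{align*}
 \gamma_n^{-1}(\alpha\mathcal H_n-1)\to_d\{(H-1/2)(4H-3)\}^{-1/2}\,\aleph_2\;.
 \end{align*}
 \end{enumerate}
\end{corollary}

\begin{remark}
In the stochastic volatility model, the random threshold removes the effect of long memory \citep{ks11}. Here it does not, even for exact Pareto marginals, where $\eta=0$ and every intermediate sequence $k$ is allowed.
\end{remark}

\section{Proofs}
\label{sec:proof}

The constants $c,C>0$ may change from line to line.

\begin{proof}[Proof of Proposition~\ref{prop:cumulants}]
Put $\varepsilon=\rme^{-cQ}+\bar w^c$, and set $g_j=0$ and $w_j=0$ for $j\notin\{1,\dots,n\}$. Let $F_{l,j}=g_j^l(\mathbf X_j)-\esp[g_j^l(\mathbf X_j)]$. By assumption,
\begin{align}
 \label{eq:normF}
 \|F_{l,j}\|_s\le Cw_j^{1/s}\qquad\text{if } s\ge1 \text{ and } ls\ge2\;.
\end{align}

\begin{claim}
 \label{claim:offdiag}
 If $1\le b\le p$ and $1\le l_1,\dots,l_b\le p$, then $\sum_{j_1<\dots<j_b}|\esp[F_{l_1,j_1}\cdots F_{l_b,j_b}]|\le C\varepsilon$.
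\end{claim}

Expand a moment of $\sum_jg_j(\mathbf X_j)$ of order at most $p$, group equal indices, and write each power $g_j^l$ as its mean plus $F_{l,j}$. The terms which contain only means add up to the same moment for independent summands. Since $\sum_j|\esp[g_j^l]|\le C$ for each $l\ge1$, that moment is bounded, and Claim~\ref{claim:offdiag} shows that the other terms contribute $O(\varepsilon)$. Cumulants are polynomials in the moments, so the $p$th cumulant of the sum is $\sum_j\cum_p(g_j)+O(\varepsilon)$. Finally, $\cum_p(g_j)=\esp[g_j^p]+O(w_j^2)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:offdiag}]
\emph{Blocks.} There is $\lambda>0$ such that the covariance matrix of any $p$ or fewer distinct variables $X_j$ is at least $\lambda I$. Indeed, $\gamma_j\to0$, so the spectral measure has no atom and each such matrix is nonsingular. Any sequence of index sets has a subsequence along which each gap is constant or tends to infinity, and the limiting matrix is then block diagonal with nonsingular blocks.

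Let $\delta=1/\theta-1$ and choose an integer $d\ge1$ such that $p^3\lambda^{-1}|\gamma_j|\le\delta/4$ for $|j|>d$. Cut $j_1<\dots<j_b$ into blocks at every gap larger than $d$. There are finitely many choices for the places of the cuts and the gaps inside the blocks. We fix one, so that the sum runs over the first points of the blocks. Define
\begin{align*}
 \omega_t=w_t+\dots+w_{t+pd}\;,\qquad\varrho_t=\max_{|l|\le pd}|\gamma_{t+l}|\;.
\end{align*}
Then $\sum_t\omega_t\le C$, $\omega_t\le1\wedge C\bar w$ and $\varrho\in\ell^m$.

For a block with first point $t$, let $\Pi_t$ be the product of its factors $F_{l_i,j_i}$. It is a function of the standard Gaussian vector obtained by standardizing the $\mathbf X_j$ of the block. For two blocks with first points $t$ and $t'$, the cross covariance $R$ of these vectors satisfies
\begin{align}
 \label{eq:cross}
 \|R\|_{\rm op}\le\min\{\delta/(4p^2),\,C\varrho_{t-t'}\}\;.
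\end{align}
Call a block \emph{simple} if it has one point and $l_i=1$. In that case $\Pi_t$ has rank at least $Q$ and $\|\Pi_t\|_{1+\delta}\le\|\Pi_t\|_2\le C\omega_t^{1/2}$. For any other block, (\ref{eq:normF}) and H\"older's inequality give $\|\Pi_t\|_{1+\delta}\le C\omega_t^\theta$.

\emph{Means of the blocks.} We check that
\begin{align}
 \label{eq:means}
 \sum_t|\esp[\Pi_t]|\le C\varepsilon\;.
\end{align}
For a block with one point, the mean is zero. For two points with both exponents equal to one, it is at most $C\rho^Q\omega_t$ in absolute value. Let $\beta=1/(1+\rho^2)-1/2>0$. For two points with an exponent at least two, (\ref{eq:twofunctions}) and~(\ref{eq:normF}) give $\esp|\Pi_t|\le C\omega_t^{1+\beta}$. For three or more points, let $F$ and $F'$ be the first two factors. Then~(\ref{eq:twofunctions}) gives $\esp[F^2F'^2]\le C\omega_t^{1+\beta}$, and the product of the other factors has $L^2$ norm at most $C\omega_t^{1/2}$. Thus $\esp|\Pi_t|\le C\omega_t^{1+\beta/2}$, and~(\ref{eq:means}) follows.

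\emph{Centered blocks.} Write each $\Pi_t$ as its mean plus a centered variable $\bar\Pi_t$, and expand the product over the blocks. The term without centered factors is bounded by~(\ref{eq:means}), and the terms with exactly one vanish. In the other terms, we sum the means over their positions by~(\ref{eq:means}). It remains to prove that, for $r\ge2$ blocks,
\begin{align}
 \label{eq:centered}
 \sum_{t_1,\dots,t_r}\big|\esp[\bar\Pi^{(1)}_{t_1}\cdots\bar\Pi^{(r)}_{t_r}]\big|\le C\varepsilon\;,
\end{align}
where the sum is over positions at which the blocks are more than $d$ apart.

By~(\ref{eq:cross}), Lemma~\ref{lem:decoupling} applies with $ra_i/\delta\le1/4$. In particular, $(ra_i/\delta)^{Q/2}\le C2^{-Q}a_i^m$. The summand in~(\ref{eq:centered}) is therefore at most
\begin{align*}
 C\prod_{i=1}^rv_i(t_i)\max_{i'\ne i}K_i(t_i-t_{i'})\le C\sum_\phi\prod_{i=1}^rv_i(t_i)K_i(t_i-t_{\phi(i)})\;.
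\end{align*}
Here $(v_i,K_i)=(2^{-Q}\omega^{1/2},\varrho^m)$ if block $i$ is simple, $(v_i,K_i)=(\omega^\theta,\varrho^{1/2})$ otherwise, and $\phi$ runs over the maps of $\{1,\dots,r\}$ into itself without fixed points.

Fix $\phi$ and sum over all of $\mathbb Z^r$. The sum factorizes over the components of the graph with edges $i\to\phi(i)$. Each component has exactly one cycle, of length at least two. Choose a vertex $o$ on this cycle, not simple if possible, and let $o'$ be its predecessor on the cycle. Bound $K_o$ by one. What remains is a tree directed towards $o$. Starting from the leaves, sum over all vertices except $o$ and $o'$. By~(\ref{eq:young1}), each of them contributes a bounded factor. We are left with
\begin{align*}
 \sum_{s,t}v_o(s)v_{o'}(t)K_{o'}(t-s)\;.
\end{align*}
If $o$ is simple, then so is $o'$, and this is at most $C2^{-Q}$ by~(\ref{eq:young1}). Otherwise it is at most $C\bar w^{1/(8m)}$ by~(\ref{eq:young2}). This proves~(\ref{eq:centered}).
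\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $w_{n,j}=\|\tau\circ f_{n,j}\|_2^2$ and $\bar w_n=\max_jw_{n,j}\to0$. Fix $M\ge1$, put $\tau_M(x)=M\tau(x/M)$ and define
\begin{align*}
 g_{n,j}=\tau_M\circ f_{n,j}-\esp[\tau_M(f_{n,j}(X))]\;.
\end{align*}
Then $|g_{n,j}|\le2M$ and $\|g_{n,j}\|_2^2\le M^2w_{n,j}$. Put $\kappa_2=\sigma^2+\nu(\tau_M^2)$ and $\kappa_p=\nu(\tau_M^p)$ for $p\ge3$. The argument uses three claims, which are proved afterwards.

\begin{claim}
 \label{claim:truncation}
 $S_n(\tau_Mf)-L_n=R_n(g)+\nu(\tau_M-\tau)+o_P(1)$. Moreover, $\var(R_n(g))\to\kappa_2$ and $\sum_j\esp[g_{n,j}^p(X)]\to\kappa_p$ for $p\ge3$.
\end{claim}

Let $Z_{n,q}=\sum_j\esp[g_{n,j}(X)h_q(X)]h_q(X_j)$. It suffices to prove the convergence along a subsequence of any given subsequence, so we may assume that $\var(Z_{n,q})\to v_q$ for each $q\ge m$. Then $v=\sum_{q\ge m}v_q\le\kappa_2$. Choose integers $Q_n\to\infty$ so slowly that
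\begin{align}
 \label{eq:Qn}
 Q_n=o(\log(1/\bar w_n))\;,\qquad\sum_{q=m}^{Q_n}\var(Z_{n,q})\to v\;.
\end{align}
Let $\pi_{n,j}$ be the projection of $g_{n,j}$ on the polynomials of degree at most $Q_n$, and let $e_{n,j}=g_{n,j}-\pi_{n,j}$. We have the orthogonal decomposition
\begin{align}
 \label{eq:decomp}
 R_n(g)=S_n(e)+\sum_{q=m}^{Q_n}Z_{n,q}\;.
\end{align}
The first term plays the role of the i.i.d.\ term of \cite{ks13}.

\begin{claim}
 \label{claim:iid}
 The characteristic function of $S_n(e)$ converges to
 $\varphi(t)=\exp\{vt^2/2+\sum_{p\ge2}\kappa_p(\rmi t)^p/p!\}$.
\end{claim}

\begin{claim}
 \label{claim:indep}
 For each fixed $Q$, $S_n(e)$ is asymptotically independent of $\pol_Q$.
\end{claim}

Let $P_n\in\pol_{m-1}$ be bounded in $L^2$ and fix $Q\ge m$. We apply Claims~\ref{claim:iid} and~\ref{claim:indep}, and then Lemma~\ref{lem:chaos} successively for $q=Q,Q-1,\dots,m$. This gives
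\begin{align*}
 \esp\Big[\exp\Big\{\rmi tS_n(e)+\rmi t\sum_{q=m}^QZ_{n,q}+\rmi P_n\Big\}\Big]=\varphi(t)\exp\Big\{-\frac{t^2}2\sum_{q=m}^Qv_q\Big\}\esp[\rme^{\rmi P_n}]+o(1)\;.
\end{align*}
By~(\ref{eq:Qn}), the variance of $\sum_{Q<q\le Q_n}Z_{n,q}$ tends to $\sum_{q>Q}v_q$. Letting $Q\to\infty$ and using~(\ref{eq:decomp}) and Claim~\ref{claim:truncation}, we obtain
\begin{align*}
 \esp[\rme^{\rmi t(S_n(\tau_Mf)-L_n)+\rmi P_n}]=\exp\Big\{-\frac{\sigma^2t^2}2+\nu(\rme^{\rmi t\tau_M}-1-\rmi t\tau)\Big\}\esp[\rme^{\rmi P_n}]+o(1)\;.
\end{align*}
Since $\limsup_n\pr(S_n\ne S_n(\tau_Mf))\le\nu(\{|x|\ge M\})$, we can let $M\to\infty$ to get
\begin{align*}
 \esp[\rme^{\rmi t(S_n-L_n)+\rmi P_n}]=\rme^{-\sigma^2t^2/2+\psi_\nu(t)}\,\esp[\rme^{\rmi P_n}]+o(1)\;.
\end{align*}
Taking $P_n=0$ shows that the exponential has modulus at most one. As $\psi_\nu(t)=o(t^2)$ at infinity, $\sigma^2\ge0$. The theorem follows.
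\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:truncation}]
Let $y=\tau_Mf-\tau f$. The function $y_{n,j}$ is bounded by $M$ and vanishes outside a set of probability at most $w_{n,j}$. We have $S_n(\tau_Mf)-L_n=R_n(g)+L_n(y)$. The mean of $L_n(y)$ is $\nu_n(\tau_M-\tau)$ and its variance tends to zero by Lemma~\ref{lem:rare}. This is the first assertion. The same lemma gives
\begin{align*}
 \var(R_n(g))-s_n^2=\sum_j\big\{\var(\tau_M(f_{n,j}(X)))-\var(\tau(f_{n,j}(X)))\big\}+o(1)\;.
\end{align*}
The means of $\tau_M\circ f_{n,j}$ and $\tau\circ f_{n,j}$ are $O(w_{n,j}^{1/2})$ and differ by $O(w_{n,j})$. Hence the last sum is $\nu_n(\tau_M^2-\tau^2)+O(\bar w_n^{1/2})$, and $\var(R_n(g))\to\kappa_2$. Likewise, $\sum_j\esp[g_{n,j}^p(X)]=\nu_n(\tau_M^p)+O(\bar w_n^{1/2})$ for $p\ge3$. This tends to $\kappa_p$, since by~(\ref{eq:A}) the interval $[-\epsilon,\epsilon]$ contributes at most $C\epsilon$ to $\nu_n(|\tau_M|^p)$ for $\epsilon\le1$.
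\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:iid}]
By~(\ref{eq:polynomial}) and~(\ref{eq:Qn}), for each $s>2$ and uniformly in $j$,
\begin{align*}
 \|\pi_{n,j}\|_s^s\le M^s(s-1)^{sQ_n/2}\,\bar w_n^{s/2-1}w_{n,j}=o(1)\,w_{n,j}\;.
\end{align*}
It follows that $\|e_{n,j}\|_s^s\le C_sw_{n,j}$ for all $s\ge2$, and by H\"older's inequality that $\sum_j\esp[e_{n,j}^p(X)]\to\kappa_p$ for $p\ge3$. The rank of $e_{n,j}$ exceeds $Q_n$. After dividing the weights by a constant, Proposition~\ref{prop:cumulants} yields
\begin{align}
 \label{eq:cum-e}
 \cum_p(S_n(e))=\sum_j\esp[e_{n,j}^p(X)]+o(1)\;,\qquad p\ge2\;.
\end{align}
By~(\ref{eq:Qn}) and~(\ref{eq:decomp}), $\var(S_n(e))\to\kappa_2-v$. Thus the cumulants converge to $0,\kappa_2-v,\kappa_3,\kappa_4,\dots$ Since $|\kappa_p|\le CM^p$, their generating function is entire, and the method of moments applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:indep}]
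Fix $a\in(0,1)$ and put $X_j^a=aX_j+\sqrt{1-a^2}X_j'$. For $l,l'\ge1$,
\begin{align}
 \label{eq:mixed}
 \sum_j\esp[e_{n,j}^l(X_j)\,e_{n,j}^{l'}(X_j^a)]\to0\;.
\end{align}
Indeed, if $l=l'=1$, the $j$th term is $O(a^{Q_n}w_{n,j})$. Otherwise~(\ref{eq:twofunctions}) bounds it by $Cw_{n,j}^{1/2+1/(1+a^2)}$, and this exponent exceeds one.

As functions of $\mathbf X_j$, the differences $e_{n,j}(X_j)-e_{n,j}(X_j^a)$ satisfy the assumptions of Proposition~\ref{prop:cumulants} with $Q=Q_n$. By~(\ref{eq:cum-e}) and~(\ref{eq:mixed}), the $p$th cumulant of their sum is $\{1+(-1)^p\}\cum_p(S_n(e))+o(1)$. Its characteristic function therefore converges to $|\varphi(t)|^2$, and Lemma~\ref{lem:noise} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:lindeberg}]
Lindeberg's condition implies that $\sum_j\|f_{n,j}-\tau\circ f_{n,j}\|_2^2\to0$. By~(\ref{eq:variance}), $R_n(f)-R_n(\tau f)\to0$ in $L^2$. Theorem~\ref{theo:main} applies to the array $\tau f$ with $\nu=0$.
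\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:converse}]
(i) By~(\ref{eq:variance}), $s_n^2\le\Gamma\nu_n(\tau^2)$. Under~(\ref{eq:A}) and~(\ref{eq:B}), every subsequence thus has a further one to which Theorem~\ref{theo:main} applies, and $S_n-L_n$ is tight. This proves sufficiency.

Conversely, let $S_n-a_n$ be tight. It is enough to find in any subsequence a further one along which~(\ref{eq:B}) and~(\ref{eq:C}) hold. We may assume that the measures $\tau^2\,\rmd\nu_n$ converge weakly on $[-\infty,\infty]$. Let $w$ be the mass of the limit at infinity, and choose $M_n\to\infty$ such that $\nu_n(\{|x|>M_n\})\to w$. Let $A_{n,j}=\{|f_{n,j}|>M_n\}$, and define $f'$ by replacing $f_{n,j}$ with $\tau\circ f_{n,j}$ on $A_{n,j}$. Then $\tau f'=\tau f$ and $f'$ satisfies~(\ref{eq:B}). If $S_n'$ denotes its row sum, $S_n'-L_n$ is therefore tight.

Put $N_n=\sum_j\mathbf 1_{A_{n,j}}(X_j)$. By Lemma~\ref{lem:rare}, the three characteristics of the array $\{\mathbf 1_{A_{n,j}}\}$ converge to $w\delta_1$, $w$ and $w$. By Theorem~\ref{theo:main}, $N_n$ converges to a Poisson variable $N$ with mean $w$ and is asymptotically independent of $\pol_{m-1}$.

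Suppose that $\|L_n-a_n\|_2\to\infty$ along a subsequence, and let $P_n=(L_n-a_n)/\|L_n-a_n\|_2$. Along a further subsequence, $(N_n,P_n)\to_d(N,P)$ with independent components, and $\esp[P^2]=1$ by~(\ref{eq:polynomial}). On $\{N_n=0\}$ we have $L_n-a_n=(S_n-a_n)-(S_n'-L_n)$, so $P_n\mathbf 1_{\{N_n=0\}}\to_P0$. Thus $\rme^{-w}\pr(P\ne0)=0$, a contradiction. This proves~(\ref{eq:C}).

It follows that $S_n-S_n'$ is tight. But $|S_n-S_n'|\ge M_n-1$ on $\{N_n=1\}$, an event whose probability tends to $w\rme^{-w}$. Hence $w=0$, which is~(\ref{eq:B}).

(ii) In case (b) of Assumption~\ref{hypo:nondeg}, (\ref{eq:A}) implies that the array is null. By (i), we therefore only need to show that tightness implies~(\ref{eq:A}). Let $X'$ be an independent copy of $X$. If $\esp[\tau(\phi(X))]=0$, then
\begin{align}
 \label{eq:symm}
 \tfrac14\,\esp[\tau^2(\phi(X)-\phi(X'))]\le\esp[\tau^2(\phi(X))]\le2\,\esp[\tau^2(\phi(X)-\phi(X'))]\;,
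\end{align}
because $|\tau(x-y)|\le|\tau(x)|+|\tau(y)|$ and $|\tau(x)-\tau(y)|\le2|\tau(x-y)|$. Define
\begin{align*}
 \chi_n(b)=\sum_j\esp[\tau^2(\{f_{n,j}(X)-f_{n,j}(X')\}/b)]\;,\qquad b\ge1\;.
\end{align*}
This function is continuous, tends to zero at infinity and is at least $\chi_n(1)/b^2$. If $\nu_n(\tau^2)\to\infty$ along a subsequence, there are thus $b_n\to\infty$ with $\chi_n(b_n)=1$.

Let $\tilde f$ be obtained by centering $f/b_n$, and mark with a tilde the quantities attached to it. By~(\ref{eq:symm}), $1/4\le\tilde\nu_n(\tau^2)\le2$. The array $\tilde f$ is null. In case (a) this is because the centering constants of a null array tend to zero uniformly. In case (b) we take them independent of $j$ and use the last bound. Moreover, $\tilde S_n-\tilde a_n\to_P0$ for suitable $\tilde a_n$.

By (i), along a further subsequence, Theorem~\ref{theo:main} applies to $\tilde f$ and $\tilde L_n-\tilde a_n$ converges in law. The convolution of the two limit laws is a point mass, so both are point masses. Hence $\tilde s_n^2\to0$ and, by~(\ref{eq:C}) and~(\ref{eq:polynomial}), $\var(\tilde L_n)\to0$. Thus $\var(S_n(\tau\tilde f))\to0$. This contradicts Lemma~\ref{lem:lower}, since $\tilde f$ is centered and $\tilde\nu_n(\tau^2)\ge1/4$.
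\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:laws}]
Take the smallest $m$ in Assumption~\ref{hypo:cov}. The positive integers $q<m$ are those smaller than $1/D$, together with $1/D$ if it is an integer and $\sum_j|\gamma_j|^{1/D}=\infty$. For this last value, $U_{n,q}/u_{n,q}\to_dN(0,1)$ by \citet[Theorem~1$'$]{bm}, and by Lemma~\ref{lem:chaos} the limit is independent of the Hermite variables.

Assume that $\sum_jf_n(X_j)$ converges. After centering, it has the form $S_n-a_n$, and Theorem~\ref{theo:converse} gives (\ref{eq:A})--(\ref{eq:C}). Thus $L_n-a_n$ is a linear combination of $1$ and the $U_{n,q}/u_{n,q}$, $1\le q<m$, with bounded coefficients. Along a subsequence, these coefficients, $\nu_n$ and $s_n^2$ converge. Theorem~\ref{theo:main} yields~(\ref{eq:laws}), the constant and the possible Gaussian term being absorbed in $\Lambda$.

Conversely, let $\Lambda-a$ have law $\mathrm{ID}(\sigma^2,\nu)$, and let $F_n$ be the distribution function of the $n$th convolution root of the law of $\Lambda$. For a positive integer $N$, put $\phi_n(x)=F_n^\leftarrow(N\Phi(x)\bmod1)$. Then $\phi_n(X)$ has distribution function $F_n$. By Fej\'er's lemma on rapidly oscillating periodic functions, we can choose $N=N(n)$ such that
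\begin{align*}
 |\esp[\tau(\phi_n(X))h_q(X)]|\le n^{-2}\;,\qquad1\le q\le n\;.
\end{align*}
For this array, the classical conditions for independent summands \citep[Chapter~VII]{js} read $\nu_n\to\nu$, $n\esp[\tau(\phi_n(X))]\to a$ and $n\var(\tau(\phi_n(X)))\to\sigma^2+\nu(\tau^2)$. Hence $L_n\to a$ in $L^2$, and $s_n^2\to\sigma^2+\nu(\tau^2)$ by Lemma~\ref{lem:rare}(i). By Theorem~\ref{theo:main}, the functions $f_n=\phi_n+\sum_{1\le q<1/D}\lambda_qh_q/u_{n,q}$ give the limit~(\ref{eq:laws}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:attraction}]
Condition (i) implies that $n\pr(|G(X)|>2b_n)$ is bounded. So does convergence, by Theorem~\ref{theo:converse}(ii), since the centering constants of $G/b_n$ tend to zero. In both directions, the tail of $|G(X)|$ is thus dominated by a regularly varying function of index $-\alpha$ which is of order $1/n$ at $b_n$. With $f_n=G/b_n$, we get~(\ref{eq:B}) and, by Karamata's theorem,
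\begin{align}
 \label{eq:karamata}
 n\esp|\tau(f_n(X))|^s=O(1)\ \text{ if } s>\alpha\;,\qquad n\esp|f_n(X)-\tau(f_n(X))|^s=O(1)\ \text{ if } 0<s<\alpha\;.
\end{align}
In particular~(\ref{eq:A}) holds. Let $J_q=\esp[G(X)h_q(X)]$ if $\alpha>1$ and $J_q=0$ otherwise. By~(\ref{eq:karamata}) with $s>1$ close to one and H\"older's inequality,
\begin{align*}
 \esp[\tau(f_n(X))h_q(X)]=J_q/b_n+O(n^{-\theta})=o(n^{-1/2})\;,\qquad q\ge0\;.
\end{align*}
By~(\ref{eq:Ubound}) and the bound following~(\ref{eq:unq}),
\begin{align*}
 L_n-\esp[L_n]-b_n^{-1}\sum_{1\le q<1/D}J_qU_{n,q}\to0\quad\text{in } L^2\;.
\end{align*}
By Lemma~\ref{lem:rare}(i), $s_n^2-\nu_n(\tau^2)\to0$. Along any subsequence such that $\nu_n\to\nu$, (\ref{eq:karamata}) with $s\in(\alpha,2)$ gives $\nu_n(\tau^2)\to\nu(\tau^2)$, so Theorem~\ref{theo:main} applies with $\sigma^2=0$. This proves sufficiency.

Assume now convergence to a variable $Z$. By~(\ref{eq:C}), the sequences $J_qu_{n,q}/b_n$ are bounded. By~(\ref{eq:unq}) they tend to zero, except possibly the one for which $1-qD/2=1/\alpha$. Call it $\ell_n$, and set $\ell_n=0$ if there is no such $q$. It has constant sign, and $\ell_{[tn]}-\ell_n\to0$ for each $t>0$.

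Let $(\nu,\lambda)$ be the limit of $(\nu_n,\ell_n)$ along a subsequence. Along the corresponding integers $[tn]$, the limit is $(\nu^t,\lambda)$, where $\nu^t(A)=t\nu(t^{1/\alpha}A)$. Hence, for every $t>0$, there is a real number $a(t)$ such that
\begin{align}
 \label{eq:cfZ}
 \esp[\rme^{\rmi uZ}]=\rme^{\rmi a(t)u+\psi_{\nu^t}(u)}\,\esp[\rme^{\rmi u\lambda\aleph_q}]\;.
\end{align}
The last factor does not vanish on some interval $I$ around zero. Thus $\psi_{\nu^{st}}-\psi_{\nu^t}$ is linear on $I$ for all $s,t>0$. Up to a linear term, this function is $u\mapsto t(\psi_{\nu^s}-\psi_\nu)(t^{-1/\alpha}u)$. Letting $t\to0$ shows that $\psi_{\nu^s}-\psi_\nu$ is linear on $\mathbb R$, so $\nu^s=\nu$ for all $s$. The tails of $\nu$ are therefore $c_\pm x^{-\alpha}$.

Since $\aleph_q$ has finite variance, $c_\pm=\lim_{x\to\infty}x^\alpha\pr(\pm Z>x)$. Hence $\nu$ does not depend on the subsequence. Taking moduli in~(\ref{eq:cfZ}) and expanding at $u=0$ shows that neither does $\lambda^2$. Thus $\nu_n$ and $\ell_n$ converge, which gives (i) and (ii).
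\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:tep}]
A linear combination $\sum_ia_iW_n(s_i)$ equals $R_n(f)$, with $f_n(X)=k^{-1/2}\sum_ia_i\mathbf 1_{\{V\le ks_i/n\}}$. These functions tend to zero uniformly, and $n\|f_n\|_2^2\to\sum_{i,l}a_ia_l(s_i\wedge s_l)$. By~(\ref{eq:smallset}), $n(\esp[f_n(X)h_q(X)])^2=O((k/n)^{2\theta-1})\to0$ for each $q\ge0$. Lemma~\ref{lem:rare}(i) and Corollary~\ref{coro:lindeberg} give the finite dimensional convergence and the asymptotic independence.

For tightness, we may extend the sum in $D_n$ to $q<2m$. Indeed, by~(\ref{eq:variance}) and~(\ref{eq:smallset}), this changes $W_n$ by $O_P((k/n)^{\theta-1/2})$, uniformly on $[0,b]$. Let $t-s\ge1/k$, and let $A=\{ks/n<V\le kt/n\}$, viewed as a set of values of $X$. Let $g$ be obtained from $\{k(t-s)\}^{-1/2}\mathbf 1_A$ by removing its Hermite components of degree less than $2m$. By~(\ref{eq:polynomial}), for $r\ge2$,
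\begin{align*}
 \|g\|_r^r\le C_r\{k(t-s)\}^{-r/2}\,\pr(A)\le C_r/n\;.
\end{align*}
Proposition~\ref{prop:cumulants} with $w_j=1/n$ and $p=2,4$ gives
\begin{align*}
 \esp[\{W_n(t)-W_n(s)\}^4]\le C(t-s)^2\;.
\end{align*}
By Kolmogorov's criterion, the linear interpolation of $W_n$ on the grid $\{i/k\}$ is tight in the uniform topology, and its largest increment over one cell tends to zero in probability. If $|t-s|\le1/k$, then~(\ref{eq:smallset}) and~(\ref{eq:Ubound}) yield
\begin{align}
 \label{eq:Dn}
 k|D_n(t)-D_n(s)|\le\epsilon_n:=Cn^{-\theta}\sum_{q=1}^{2m-1}|U_{n,q}|=o_P(1)\;.
\end{align}
Since $T_n$ is nondecreasing, for $i/k\le s\le(i+1)/k$,
\begin{align*}
 W_n(i/k)-k^{-1/2}(1+\epsilon_n)\le W_n(s)\le W_n((i+1)/k)+k^{-1/2}(1+\epsilon_n)\;.
\end{align*}
Thus $W_n$ is uniformly close to its interpolation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:hill}]
Let $\xi_n=nV_{(n:k+1)}/k$. By Corollary~\ref{coro:tep} and~(\ref{eq:Dn}), $T_n(s)\to_Ps$ for each $s$, so $\xi_n\to_P1$. There are almost surely no ties, hence $T_n(\xi_n)=1+1/k$. Since $Y_j=F^\leftarrow(1-V_j)$ almost surely, Assumption~\ref{hypo:second} gives $\alpha\mathcal H_n=\{1+o_P(k^{-1/2})\}\mathcal H_n^0$, where
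\begin{align*}
 \mathcal H_n^0=\frac1k\sum_{i=1}^k\log\frac{V_{(n:k+1)}}{V_{(n:i)}}=\int_0^{\xi_n}T_n(s)\frac{\rmd s}s\;.
\end{align*}
Insert $T_n(s)=s+D_n(s)+k^{-1/2}W_n(s)$ in this integral and in the identity for $T_n(\xi_n)$, and subtract. We obtain the exact formula
\begin{align}
 \label{eq:hill}
 \mathcal H_n^0-1=k^{-1/2}N_n+\frac{\xi_n}n\sum_{q=1}^{m-1}B_q(k\xi_n/n)\,U_{n,q}\;,
\end{align}
where
\begin{align*}
 N_n=\int_0^{\xi_n}W_n(s)\frac{\rmd s}s-W_n(\xi_n)+k^{-1/2}\;,\qquad B_q(t)=\esp[h_q(X)\{\log(t/V)-1\}\mid V\le t]\;.
\end{align*}
By~(\ref{eq:variance}), $\esp[W_n^2(s)]\le\Gamma s$, so the integral over $[0,\epsilon]$ has $L^1$ norm $O(\sqrt\epsilon)$. By Corollary~\ref{coro:tep}, $N_n$ is asymptotically independent of $\pol_{m-1}$ and converges to $\int_0^1W(s)s^{-1}\rmd s-W(1)$, where $W$ is a Brownian motion. This variable is standard normal.

In case (i), $X=z(V)$ with $z(t)=\Phi^{-1}(1-t)$. Given $V\le t$, the variable $\log(t/V)$ is standard exponential. An integration by parts gives
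\begin{align*}
 B_q(t)=\int_0^\infty\Big(h_q'\,\frac{1-\Phi}{\Phi'}\Big)(z(t\rme^{-x}))\,x\rme^{-x}\,\rmd x\;.
\end{align*}
Mills' ratio $(1-\Phi(y))/\Phi'(y)$ is at most $1/y$ for $y>0$ and is equivalent to it at infinity. In particular, $z(t)\le z(t\rme^{-x})\le z(t)+x/z(t)$ for small $t$. By dominated convergence,
\begin{align}
 \label{eq:Bq}
 B_q(t)\sim\frac q{\sqrt{q!}}\{2\log(1/t)\}^{q/2-1}\;,\qquad t\to0\;.
\end{align}
In case (ii), $|X|=z(V/2)$. Thus $B_q=0$ for odd $q$, and~(\ref{eq:Bq}) holds for even $q$.

If $q<1/D$ and $q'>q$, then $u_{n,q'}/u_{n,q}=O(n^{-c})$, which outweighs the logarithms in~(\ref{eq:Bq}). Up to a term which is negligible with respect to its standard deviation, the last term in~(\ref{eq:hill}) is therefore $U_{n,1}/\{n\sqrt{2\log(n/k)}\}$ in case (i), and $\sqrt2\,U_{n,2}/n$ in case (ii) with $H>3/4$. In case (ii) with $H<3/4$ we can take $m=2$, and it vanishes. The conclusions follow from~(\ref{eq:unq}) and the asymptotic independence of $N_n$.
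\end{proof}

\appendix

\begin{center}
\Large{\bf Appendix}
\end{center}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Hermite expansions and variance bounds}
\label{app:ineq}

Let $\ou_af(x)=\esp[f(ax+\sqrt{1-a^2}\,\boldsymbol\zeta)]$, where $\boldsymbol\zeta$ is a standard Gaussian vector. This operator multiplies the Hermite component of degree $q$ by $a^q$. Nelson's hypercontractivity theorem \citep[Chapter~5]{janson} states that
\begin{align}
 \label{eq:nelson}
 \|\ou_af\|_{s'}\le\|f\|_s\qquad\text{if } 1<s\le s'<\infty \text{ and } a^2\le(s-1)/(s'-1)\;.
\end{align}
Consequently, if $P$ is a Gaussian polynomial of degree at most $q$, or $P\in\pol_q$, then
\begin{align}
 \label{eq:polynomial}
 \|P\|_s\le(s-1)^{q/2}\|P\|_2\;,\qquad s\ge2\;.
\end{align}
Also, if $\bxi$ and $\bxi'$ are jointly Gaussian standard vectors with cross covariance $aI$, then
\begin{align}
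 \label{eq:twofunctions}
 \esp|f(\bxi)g(\bxi')|\le\|f\|_2\|g\|_{1+a^2}\;.
\end{align}
Since $\esp[h_q(X_i)h_{q'}(X_j)]=\mathbf 1_{\{q=q'\}}\gamma_{i-j}^q$, the variable $Z=\sum_jc_jh_q(X_j)$ satisfies, for $q\ge m$,
\begin{align}
 \label{eq:variance}
 \var(Z)\le\Gamma\sum_jc_j^2\;,\qquad\Big|\var(Z)-\sum_jc_j^2\Big|\le\Gamma\rho^{q-m}\sum_jc_j^2\;.
\end{align}
H\"older's inequality gives
\begin{gather}
 \label{eq:Ubound}
 u_{n,q}^2\le n\sum_{|j|<n}|\gamma_j|\le Cn^{2-1/m}\;,\qquad q\ge1\;,\\
 \label{eq:smallset}
 \esp[|h_q(X)|\mathbf 1_A(X)]\le C_q\,\pr(X\in A)^\theta\;,\qquad q\ge0\;.
\end{gather}

\begin{lemma}
 Let $\omega$ and $\varrho$ be sequences in $[0,1]$ with $\sum_t\omega_t\le C_0$ and $\sum_t\varrho_t^m\le C_0$. Then, with $C$ depending only on $C_0$ and $m$,
 \begin{gather}
 \label{eq:young1}
 \sup_s\sum_t\big(\omega_t^{1/2}\varrho_{t-s}^m+\omega_t^\theta\varrho_{t-s}^{1/2}\big)+\sum_{s,t}\omega_s^{1/2}\omega_t^{1/2}\varrho_{t-s}^m\le C\;,\\
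 \label{eq:young2}
 \sum_{s,t}\omega_s^\theta\big(\omega_t^{1/2}\varrho_{t-s}^m+\omega_t^\theta\varrho_{t-s}^{1/2}\big)\le C\max_t\omega_t^{1/(8m)}\;.
 \end{gather}
\end{lemma}

\begin{proof}
Let $1/a=1-1/(4m)$. Then $\theta-1/a=1/(8m)$, so $\|\omega^\theta\|_{\ell^a}\le C\max_t\omega_t^{1/(8m)}$. The same bound holds in $\ell^2$ and in the dual of $\ell^{2m}$, whose exponents exceed $a$. The sequences $\omega^{1/2}$, $\varrho^m$ and $\varrho^{1/2}$ are bounded in $\ell^2$, $\ell^1$ and $\ell^{2m}$, respectively. Since $2/a+1/(2m)=2$, all the bounds follow from the inequalities of H\"older and Young.
\end{proof}

The effect of dependence on the variance is measured by $\Delta_n(g)=\var(R_n(g))-\sum_j\var(g_{n,j}(X))$.

\begin{lemma}
 \label{lem:rare}
 Let $g$ and $y$ be arrays such that $\sum_j(\|g_{n,j}\|_2^2+\|y_{n,j}\|_2^2)$ is bounded.
 \begin{enumerate}[(i)]
 \item If $\sum_j(\esp[y_{n,j}(X)h_q(X)])^2\to0$ for each $q\ge1$, then $\Delta_n(g+y)-\Delta_n(g)\to0$. In particular, $\Delta_n(y)\to0$.
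 \item Let $|y_{n,j}|\le M\mathbf 1_{A_{n,j}}$, where the probabilities $\pr(X\in A_{n,j})$ have a bounded sum and their maximum tends to zero. Then the condition in (i) holds, and $\var(L_n(y))\to0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\Delta_n$ according to the degree $q\ge1$ in the Hermite expansion. By~(\ref{eq:variance}), the degrees $q>Q\ge m$ contribute $O(\rho^Q)$, uniformly in $n$. For a fixed degree, the contribution is a quadratic form in the vector of $q$th Hermite coefficients, with norm at most $\Gamma$. This proves (i). Part (ii) follows from~(\ref{eq:smallset}) and~(\ref{eq:young2}), with $\varrho=|\gamma|$.
\end{proof}

\begin{lemma}
 \label{lem:lower}
 Assume either the spectral condition in Assumption~\ref{hypo:nondeg}(a), or that~(\ref{eq:lrd}) holds and $g_{n,j}$ does not depend on $j$. Then $\var(S_n(g))\ge c\sum_j\var(g_{n,j}(X))$, where $c>0$ depends only on $\{\gamma_j\}$.
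\end{lemma}

\begin{proof}
We argue degree by degree. In the first case, $\gamma_j-c\mathbf 1_{\{j=0\}}$ is a nonnegative definite sequence for some $c>0$. So is its product with $\gamma_j^{q-1}$, which is $\gamma_j^q-c\mathbf 1_{\{j=0\}}$. The bound follows.

In the second case, by~(\ref{eq:variance}) it suffices to show that $\inf_nu_{n,q}^2/n>0$ for each $q$. For $z\in(0,1)$, let $p_j=z^{|j|}(1-z)/(1+z)$ and $\tilde\gamma=p*\gamma$. The Fourier series of $p$ takes its values in $(0,1]$. Thus $\tilde\gamma$ and $\gamma-\tilde\gamma$ are nonnegative definite, and by Schur's theorem so is $\gamma^q-\tilde\gamma^q$. Let $\gamma_i>0$ for $|i|>i_0$. Since $z^{|i|}\le p_{j-i}/p_j\le z^{-|i|}$,
\begin{align*}
 \tilde\gamma_j\ge p_j\Big\{\sum_{|i|>i_0}z^{|i|}\gamma_i-(2i_0+1)z^{-i_0}\Big\}\;.
\end{align*}
As $\sum_i\gamma_i=\infty$, this is positive for all $j$ if $z$ is close to one. Then $u_{n,q}^2\ge\sum_{i,j=1}^n\tilde\gamma_{i-j}^q\ge n\tilde\gamma_0^q$.
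\end{proof}

\section{Two criteria for asymptotic independence}

The first criterion is a Gaussian form of the principle of \cite{bks} that noise sensitive and noise stable functions are asymptotically uncorrelated. If $Z$ is a function of $\{X_j\}$, let $Z^a$ be the same function of $\{aX_j+\sqrt{1-a^2}X_j'\}$.

\begin{lemma}
 \label{lem:noise}
 If $\esp[\rme^{\rmi t(Z_n-Z_n^a)}]-|\esp[\rme^{\rmi tZ_n}]|^2\to0$ for all real $t$ and all $a\in(0,1)$, then $Z_n$ is asymptotically independent of $\pol_Q$ for every $Q$.
\end{lemma}

\begin{proof}
The operators $\ou_aZ=\esp[Z^a\mid\{X_j\}]$ are self-adjoint and satisfy $\ou_a^2=\ou_{a^2}$. Let $A_n=\rme^{\rmi tZ_n}-\esp[\rme^{\rmi tZ_n}]$. By assumption, $\|\ou_aA_n\|_2^2=\esp[A_n\overline{\ou_{a^2}A_n}]\to0$. If $P_n\in\pol_Q$ and $B_n=\rme^{\rmi P_n}$, then
\begin{align*}
 \|B_n-\ou_aB_n\|_2^2\le\|P_n-P_n^a\|_2^2\le2(1-a^Q)\|P_n\|_2^2\;.
\end{align*}
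Since $|\esp[A_nB_n]|\le\|\ou_aA_n\|_2+\|B_n-\ou_aB_n\|_2$, it suffices to let $n\to\infty$ and then $a\to1$.
\end{proof}

The second criterion is a variant of results of \cite{nr} and \cite{nnp}. We use the notation and the standard formulas of Malliavin calculus, as in \cite{np}.

\begin{lemma}
 \label{lem:chaos}
 Let $Z_n$ belong to the chaos of order $q\ge1$. Assume either that $Z_n$ has unit variance and converges to $N(0,1)$, or that $q\ge m$ and $Z_n=\sum_jc_{n,j}h_q(X_j)$ with $\sum_jc_{n,j}^2$ bounded and $\max_j|c_{n,j}|\to0$. Then, if $P_n\in\pol_{q-1}$ is bounded in $L^2$,
 \begin{align*}
 \esp[\rme^{\rmi tZ_n+\rmi P_n}]-\rme^{-t^2\var(Z_n)/2}\,\esp[\rme^{\rmi P_n}]\to0\;.
 \end{align*}
\end{lemma}

\begin{proof}
The case $q=1$ is trivial. Let $q\ge2$ and $Z_n=I_q(z_n)$. We first show that $\|z_n\otimes_lz_n\|\to0$ for $1\le l<q$. In the first case, this is the theorem of \cite{nualartpeccati}. In the second one, omitting $n$ from the coefficients,
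\begin{align*}
 \|z_n\otimes_lz_n\|^2\le\sum_{i,j,i',j'}|c_ic_jc_{i'}c_{j'}|\,|\gamma_{i-j}\gamma_{i'-j'}|^l\,|\gamma_{i-i'}\gamma_{j-j'}|^{q-l}\le\sum_{i,j}c_i^2c_j^2K_{i-j}^2\;,
\end{align*}
where $K=|\gamma|^l*|\gamma|^{q-l}$ and we used $2|c_ic_jc_{i'}c_{j'}|\le c_i^2c_{j'}^2+c_j^2c_{i'}^2$. Being the convolution of elements of $\ell^{q/l}$ and $\ell^{q/(q-l)}$, the sequence $K$ tends to zero at infinity. Since $\max_j|c_j|\to0$, the last sum tends to zero.

If $y$ is a symmetric kernel of order less than $q$, then $\|y\otimes_lz_n\|^2\le\|y\|^2\|z_n\otimes_{q-l}z_n\|$. The product formula now shows that $q^{-1}\|DZ_n\|^2-\var(Z_n)$ and $\langle DZ_n,DP_n\rangle$ tend to zero in $L^2$. With $\phi_n(t)=\esp[\rme^{\rmi tZ_n+\rmi P_n}]$, Gaussian integration by parts gives
\begin{align*}
 \phi_n'(t)=-q^{-1}\esp\big[(t\|DZ_n\|^2+\langle DZ_n,DP_n\rangle)\,\rme^{\rmi tZ_n+\rmi P_n}\big]=-t\,\var(Z_n)\phi_n(t)+o(1)\;,
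\end{align*}
uniformly on compact sets. Integrating this equation proves the lemma.
\end{proof}

\end{document}
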